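\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\crs}{\operatorname{cr}}
\newcommand{\crmst}{\operatorname{cr\text{-}MST}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\RR}{\mathbb{R}}

\title{On the Number of Crossings between\\ Two Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color a generic set $P$ of $n$ points in the plane red and blue, and draw the
Euclidean minimum spanning tree of each color class. The largest number of
crossings between the two trees, over all colorings, is the bicolored MST
crossing number of $P$. It is known to be $O(n)$, while the best lower bound
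valid for all generic sets of $n\geq 6$ points was~$1$. We close this gap by
showing that it is always $\Theta(n)$. Moreover, for every generic point set,
all but an exponentially small fraction of the colorings yield $\Theta(n)$
crossings. No assumption is made on the distribution of the points or on the
ratios of their distances.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set $P\subset\RR^2$ is \emph{generic} if no three of its points are
collinear and every subset $X\subseteq P$ has a unique Euclidean minimum spanning
tree (MST), denoted $T(X)$. A \emph{coloring} of $P$ is a partition $P=R\cup B$
into red and blue points. Two segments \emph{cross} if they meet in a single
point interior to both. Let $\crs(R,B)$ be the number of crossing pairs formed by
an edge of $T(R)$ and an edge of $T(B)$. The \emph{bicolored MST crossing number}
of $P$ is
$$\crmst(P)=\max_{P=R\cup B}\crs(R,B).$$
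The study of this parameter was proposed by Jabal Ameli, Motiei, and
Saghafian~\cite[Question~C]{JMS24}. Anti\'c, Saghafian, Saumell, Schr\"oder,
Tkadlec, and Valtr~\cite[Theorems~1 and~2]{ASS+26} proved that every generic set
of $n\geq 6$ points satisfies
\begin{equation}\label{eq:known}
1\leq \crmst(P)\leq Cn,
\end{equation}
where $C$ is an absolute constant. They obtained linear lower bounds for several
special classes of point sets, and left the general case open. We show that the
upper bound in~\eqref{eq:known} gives the right order of magnitude for every
point set.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that $\crmst(P)\geq cn$ for every generic set $P$
of $n\geq 6$ points in the plane. Consequently, $\crmst(P)=\Theta(n)$.
\end{theorem}

The condition $n\geq 6$ is necessary~\cite{ASS+26}. The constant $c$ given by our
proof is extremely small, and we do not try to optimize it.

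\paragraph{Random colorings.}
The colorings that produce many crossings are not exceptional.

\begin{theorem}\label{thm:random}
There are constants $c>0$ and $n_0$ such that, for every generic set $P$ of
$n\geq n_0$ points, a uniformly random coloring satisfies $\crs(R,B)\geq cn$ with
probability at least $1-e^{-cn}$.
\end{theorem}

The corresponding problem with more colors is then easy to settle.

\begin{proposition}\label{pro:colors}
Let $P$ be a generic set of $n$ points, and let $2\leq k\leq n/n_0$. Both the
maximum and the average, over all colorings of $P$ with $k$ colors, of the total
number of crossings among the MSTs of the color classes are $\Theta(kn)$.
\end{proposition}

\paragraph{Definition of ``forcing'' sets.}
Whether a segment is an MST edge may depend on points far away from it. Also,
with only two colors, a point that is kept out of one tree necessarily enters the
other. We therefore look for crossings that survive every choice of the remaining
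colors. A set $W\subseteq P$ is \emph{forcing} if it has a coloring with the
following property: in every extension to a coloring $P=R\cup B$, some edge of
$T(R)$ with both endpoints in $W$ crosses an edge of $T(B)$. A superset of a
forcing set is forcing, and disjoint forcing sets yield distinct crossings.

\paragraph{Two sources of forcing sets.}
Let $D(p,\rho)$ denote the closed disk of radius $\rho$ centered at $p$. A
\emph{chain} in a set $X$ is a finite sequence of points of $X$, and its
\emph{steps} are the distances between consecutive points. In the next three
theorems, $P$ is any generic set, and all constants are absolute.

\begin{theorem}\label{thm:chain}
There is a constant $\varepsilon>0$ with the following property. Suppose that a
chain in $P$ starts at $p_0$, ends at distance at least $\rho>0$ from $p_0$, and
has all steps at most $\varepsilon\rho$. Then $P\cap D(p_0,10\rho)$ is forcing.
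\end{theorem}

We use Theorem~\ref{thm:chain} to show that an annulus is forcing as soon as it
contains points at sufficiently many scales. Its hole may contain any number of
points, whose colors we do not control.

\begin{theorem}\label{thm:scales}
There is an integer $m$ with the following property. Suppose that
$o,p_1,\ldots,p_m\in P$ satisfy $|op_{i+1}|\geq 2|op_i|>0$ for $1\leq i<m$. Then
the set $\{p\in P: |op_1|\leq |op|\leq |op_m|\}$ is forcing.
\end{theorem}

A packing argument supplies linearly many such annuli, each with a bounded number
of points. This gives the following result, which implies
Theorems~\ref{thm:main} and~\ref{thm:random}.

\begin{theorem}\label{thm:many}
There are constants $\alpha>0$, $K$, and $n_0$ such that every generic set of
$n\geq n_0$ points contains at least $\alpha n$ pairwise disjoint forcing sets,
each of size at most $K$.
\end{theorem}

\paragraph{Related work.}
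The upper bound in~\eqref{eq:known} was first stated by Kano, Merino, and
Urrutia~\cite{KMU05}; a complete proof appears in~\cite{ASS+26}. Anti\'c et
al.~\cite{ASS+26} showed that $\crmst(P)\geq\lfloor n/2\rfloor-1$ for points in
convex position, and that $\crmst(P)=\Omega(n)$ for \emph{dense} sets, in which
the ratio of the largest to the smallest distance is $O(\sqrt n)$. For a random
coloring, they proved that the expected number of crossings is linear if the
points are in convex position or are uniformly distributed in a square. They also
showed that every generic set has a subset $Q$ with $\crmst(Q)=\Omega(\log^2n)$.
This does not bound $\crmst(P)$, since the parameter is not monotone under adding
points. Up to constant factors, all these lower bounds follow from
Theorems~\ref{thm:main} and~\ref{thm:random}.

We use several known ideas. The lower bound in~\eqref{eq:known} is proved
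in~\cite{ASS+26} by separating blue points with a red path whose ends lie on the
convex hull; Sections~\ref{sec:chain} and~\ref{sec:scales} use local versions of
this device. The principle that a curve of bounded length is nearly straight
somewhere is familiar from Jones's traveling salesman theorem~\cite{Jo90}. The
counting in Section~\ref{sec:many} uses the farthest-first ordering of
Gonzalez~\cite{Go85}, and is akin to arguments of Callahan and
Kosaraju~\cite{CK95} and of Benjamini and Schramm~\cite{BS01}.

\paragraph{Motivation.}
The number $\crs(R,B)$ has been suggested as a measure of how well two
populations are mixed, for instance two types of cells in a
tissue~\cite{ASS+26,JMS24}. For this purpose, a small value should reflect the
coloring and not merely the positions of the points. Theorem~\ref{thm:random}
confirms this asymptotically: on every large generic set, a random coloring is
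very likely to come within a constant factor of the upper bound
in~\eqref{eq:known}.

\section{Preliminaries: Basic Facts and Short Deductions}\label{sec:prelim}

A sufficiently small perturbation of a generic set preserves the MSTs of all its
subsets, as well as all crossings. We may thus assume that all distances in $P$
are distinct. We use the following standard facts, for $X\subseteq P$ and
$u,v\in X$.
\begin{itemize}\itemsep 0pt
\item[(F1)] The segment $uv$ is an edge of $T(X)$ if and only if no chain in $X$
from $u$ to $v$ has all steps smaller than $|uv|$. In particular, $T(X)$ joins
every point to its nearest neighbor, and does not contain the longest side of any
triangle in $X$.
\item[(F2)] If $uv$ is an edge of $T(X)$ and $u,v\in Y\subseteq X$, then $uv$ is
an edge of $T(Y)$.
\item[(F3)] If some chain in $X$ from $u$ to $v$ has all steps at most $\delta$,
then all edges of the path from $u$ to $v$ in $T(X)$ have length at most
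$\delta$.
\item[(F4)] No two edges of $T(X)$ cross.
\end{itemize}
Most of our crossings come from the following observation.

\begin{lemma}\label{lem:edge}
Let $W\subseteq P$, $a,b\in W$, and $P\setminus W\subseteq X\subseteq P$. Suppose
that every point $p\in P$ with $0<|ap|<|ab|$ belongs to $W\cap X$. If $ab$
crosses an edge of $T(X)$ whose endpoints are in $W$, then $W$ is forcing.
\end{lemma}
\begin{proof}
Color $a$, $b$, and the points of $W\setminus X$ red, and the rest of $W$ blue.
In any extension, $b$ is the nearest red neighbor of $a$, so $ab$ is an edge of
$T(R)$. The crossed edge of $T(X)$ has blue endpoints, and $B\subseteq X$. By
(F2), it is an edge of $T(B)$.
\end{proof}

We now deduce the bounds on the number of crossings from Theorem~\ref{thm:many}.

\paragraph{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}.}
Let $n\geq n_0$. Coloring each of the sets in Theorem~\ref{thm:many} as in the
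definition of a forcing set gives at least $\alpha n$ crossings. Together
with~\eqref{eq:known} for $6\leq n<n_0$, this proves Theorem~\ref{thm:main}. In a
random coloring, each of these sets receives the required colors with probability
at least $2^{-K}$, independently of the others. By the Chernoff bound,
$\crs(R,B)\geq 2^{-K-1}\alpha n$ with probability at least
$1-\exp(-2^{-K-3}\alpha n)$. \qed

\paragraph{Proof of Proposition~\ref{pro:colors}.}
For two colors $i<j$, let $P_{ij}$ be the union of their classes. This set is
generic, and $\sum_{i<j}|P_{ij}|=(k-1)n$, so the upper bound follows
from~\eqref{eq:known}. In a uniformly random coloring, conditioned on the set
$P_{ij}$, the two colors are assigned to its points uniformly at random. By
Theorem~\ref{thm:many}, the conditional expected number of crossings between the
two trees is at least $2^{-K}\alpha(|P_{ij}|-n_0)$. The expected total is
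therefore at least
$$2^{-K}\alpha\left((k-1)n-\binom k2 n_0\right)\geq 2^{-K-1}\alpha\,(k-1)n,$$
as required. \qed

\section{Chains with Short Steps: Proof of Theorem~\ref{thm:chain}}\label{sec:chain}

Put $J=4\cdot 10^8$, $\lambda=2^{-J-2}$, and $\varepsilon=\lambda/20000$. Scale
so that $\rho=1$, and suppose, to the contrary, that $W=P\cap D(p_0,10)$ is not
forcing. Follow the path in $T(P)$ from $p_0$ to the other end of the chain, and
stop at the first vertex at distance at least $1/2$ from $p_0$. By (F3), the
resulting path $\pi$ has edges of length at most $\varepsilon$, and so it lies in
$D(p_0,1)$. Lemma~\ref{lem:edge} with $X=P$ shows that
\begin{equation}\label{eq:uncrossed}
\text{no segment between two points of $P\cap D(p_0,3)$ crosses an edge of $\pi$.}
\end{equation}
We first find a nearly straight subpath of $\pi$. We then place a red path next
to it that the blue tree has to cross.

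\subsection{A Nearly Straight Subpath}

The \emph{chord} of a subpath of $\pi$ is the segment between its endpoints. We
claim that if $\pi$ is split into $k\leq 2^J$ subpaths, then their chords have
total length at most $9$.

Say that a subpath \emph{spans} a closed vertical strip if its endpoints lie
outside the strip, on opposite sides. Suppose that three of the subpaths span a
strip of width $2\varepsilon$. Each contains an arc that joins the two boundary
lines through the interior of the strip, and each such arc has a vertex of $\pi$
in its interior. By (F4), the three arcs are disjoint, so one of them separates
the other two within the strip. A segment between vertices of the two outer arcs
then crosses an edge of the middle arc, contradicting~\eqref{eq:uncrossed}.

Hence every strip of width $2\varepsilon$ is spanned at most twice. A subpath
whose chord has horizontal extent $w$ spans the strips in an interval of
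positions of length at least $w-2\varepsilon$. All these positions lie in an
interval of length $2$. The horizontal extents therefore sum to at most
$4+2k\varepsilon$. The same holds for the vertical extents, and
$8+4k\varepsilon\leq 9$, which proves the claim.

Call a subpath with chord $ab$ \emph{long} if $|ab|\geq\lambda$, and \emph{flat}
if all its vertices lie within distance $|ab|/2000$ of the segment $ab$. A
subpath that is not flat has a vertex $z$ with
$$|az|+|zb|\geq(1+10^{-7})\,|ab|.$$
Suppose that no long subpath is flat. Starting from $\pi$, perform $J$ rounds, in
each of which every long piece is split at such a vertex. The total length of the
chords is always at least $1/2$, and the pieces that are not long contribute at
most $2^J\lambda=1/4$. Each round thus increases the total by at least
$10^{-7}/4$. After $J$ rounds the total exceeds $10$, contradicting the claim.

Consequently, $\pi$ has a long flat subpath $\sigma$. Apply a similarity that
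takes its endpoints to $(\pm10,0)$. In the new coordinates, $\sigma$ lies in the
strip $|y|\leq 0.01$ and has edges of length at most $0.001$.
Statement~\eqref{eq:uncrossed} covers all points within distance $20$ of the
origin, and $W$ contains all points of $P$ within distance $90$ of the origin.

\subsection{A Red Fence}

We construct an $x$-monotone path $\varphi$ with at most six vertices in $P$,
together with a vertex $q$ of $\sigma$ strictly above it. We begin with the one
or two \emph{middle} vertices of $\varphi$.

\smallskip\noindent\emph{Case 1: some $u\in P$ satisfies $|x(u)|\leq5$ and
$0.02<|y(u)|\leq 1$.} After a reflection, $y(u)<-0.02$. No point of $P$ lies in
$[-9,9]\times(0.02,1]$, since the segment from $u$ to such a point would cross
$\sigma$. Translate horizontally so that $x(u)=0$. Let $u$ be the middle vertex,
and let $q$ be a vertex of $\sigma$ with $|x(q)|\leq 0.001$.

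\smallskip\noindent\emph{Case 2: there is no such point.} Choose vertices $a,q,b$
of $\sigma$ whose $x$-coordinates are within $0.001$ of $-1,0,1$, respectively.
After a reflection, $q$ lies above the segment $ab$. Let $a$ and $b$ be the
middle vertices.

\smallskip
In both cases, $\sigma$ runs from $x\leq-5$ to $x\geq5$, and
\begin{equation}\label{eq:empty}
P\cap\bigl([-4,4]\times(0.02,1]\bigr)=\emptyset .
\end{equation}
Let $U_+=P\cap([2,4]\times[-2,1])$, and let $e_+$ be an edge of the upper convex
hull of $U_+$ that meets the line $x=3$. By~\eqref{eq:empty}, it meets this line
at height at most $0.02$. The set $U_+$ contains vertices of $\sigma$ within
$0.001$ of each of the lines $x=2$ and $x=4$, and they lie on or below the line
through $e_+$. It follows that $e_+$ has slope at most $0.04$ in absolute value,
and that its endpoints satisfy $|y|\leq0.05$. Define $U_-$ and $e_-$ in the same
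way, using the interval $[-4,-2]$ and the line $x=-3$.

Let $F$ consist of the middle vertices and the endpoints of $e_-$ and $e_+$, and
let $\varphi$ visit $F$ from left to right. All edges of $\varphi$ have slopes in
$(-1,1)$. In particular, $q$ lies strictly above $\varphi$ in Case~1 as well.

Color $F$ red and $W\setminus F$ blue, and consider any extension $P=R\cup B$.
The edges of $\varphi$, directed from left to right, have pairwise positive inner
products. Hence each edge of $\varphi$ is the shortest segment between the two
parts of $F$ that it separates. Moreover, $\diam(F)<9$, and every other red point
is at distance more than $9$ from $F$. By (F1), all edges of $\varphi$ belong to
$T(R)$.

Let $q'$ be an endpoint of $\sigma$. Both $q$ and $q'$ are blue, and by skipping
the red vertices of $\sigma$ we obtain a blue chain between them with steps at
most $0.007$. By (F3), the path from $q$ to $q'$ in $T(B)$ has edges of length at
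most $0.007$. Let $G$ be the region of points strictly above $\varphi$ with
$|x|\leq 3$ and $y\leq 1/2$. Then $q\in G$ and $q'\notin G$. Let $pp'$ be the
first edge of the path that is not contained in $G$, with $p\in G$.

By~\eqref{eq:empty}, we have $-1\leq y(p)\leq0.02$, so $pp'$ does not reach the
line $y=1/2$. If $pp'$ meets the line $x=3$, then $p,p'\in U_+$, so it meets this
line on or below $e_+$. The same applies to $x=-3$. Therefore $pp'$ can leave $G$
only by crossing an edge of $\varphi$. This shows that $W$ is forcing, a
contradiction. \qed

\section{Points at Many Scales: Proof of Theorem~\ref{thm:scales}}\label{sec:scales}

Take $o$ as the origin, write $|p|=|op|$, and put $r=|p_1|$. Suppose, to the
contrary, that $W=\{p\in P: r\leq|p|\leq|p_m|\}$ is not forcing. We choose a disk
$\Delta$ that passes close to $o$ and contains points at many scales. We then
show that, over a range of scales, the points of $P\cap\Delta$ are confined to a
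thin triangle. Finally we exhibit an MST path that has to enter this triangle.

We repeatedly use the following consequence of the law of cosines:
\begin{equation}\label{eq:cos}
\text{if $|b|\leq|a|$ and $\angle aob\leq10^\circ$, then $|ab|\leq|a|-|b|/2$.}
\end{equation}

\subsection{Layers}

Put $L=20/\varepsilon>1000$ and $N=60^{360}$. Divide the plane into $360$
half-open \emph{sectors} of angle $1^\circ$ with apex $o$. If $m$ is a
sufficiently large constant, we can select points $z_0,\ldots,z_N,t$ among
$p_2,\ldots,p_{m-1}$ that lie in one sector and satisfy
$$|z_0|\geq Lr,\qquad |z_i|\geq L|z_{i-1}|\quad(1\leq i\leq N),\qquad
|t|\geq L|z_N|.$$
Define
$$\Delta=D(t,|t|-r),\qquad A=P\cap\Delta,\qquad X_0=A\cup(P\setminus W).$$
Every $p\in\Delta$ satisfies $r\leq|p|<2|t|\leq|p_m|$ and $\angle pot<90^\circ$.
Hence $W\cap X_0=A$ and $o\in X_0$. By~\eqref{eq:cos}, all points $z_i$ belong
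to $A$.

A sector is \emph{occupied} in a region if it contains a point of $A$ in that
region. Split the $N$ rings $|z_{i-1}|\leq|p|<|z_i|$ into $60$ groups of equally
many consecutive rings. If some group has fewer occupied sectors than the union
of the groups, repeat the procedure within that group. The sector of $t$ is
occupied in every ring, so there are at most $359$ repetitions. We end with radii
$\rho_0<\dots<\rho_{60}$ such that the $60$ \emph{layers}
$\rho_{i-1}\leq|p|<\rho_i$ all have the same occupied sectors, and
$$\rho_0\geq Lr,\qquad \rho_i\geq L\rho_{i-1},\qquad |t|\geq L\rho_{60}.$$
The \emph{level} of a point $p\in\RR^2$ is $\lev(p)=i$ if
$\rho_{i-1}\leq|p|<\rho_i$. We put $\lev(p)=0$ if $|p|<\rho_0$, and $\lev(p)=61$
if $|p|\geq\rho_{60}$. Note that $\lev(q)\geq\lev(p)+2$ implies $|q|\geq L|p|$.
Every point of $P$ with level in $[1,60]$ belongs to $W$; if it is in $X_0$, then
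it belongs to $A$.

Our first lemma restricts how an MST path moves between the layers.

\begin{lemma}\label{lem:descent}
Let $X\subseteq P$ contain $o$ and all but at most one point of $A$.
\begin{itemize}\itemsep 0pt
\item[{\rm(i)}] If $q\in X$ and $1\leq\lev(q)\leq59$, then every point on the
path from $q$ to $o$ in $T(X)$ has level at most $\lev(q)+1$.
\item[{\rm(ii)}] If $pp'$ is an edge of $T(X)$ with $p\in A$ and
$5\leq\lev(p)\leq60$, then $\lev(p')\geq\lev(p)-4$ and $\angle pop'<90^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By (F3), all edges of the path have length at most $|q|$. Suppose that some
vertex $p$ satisfies $|p|\geq L|q|$, and take the first one, so that
$|p|\leq(L+1)|q|$. The rest of the path is a chain from $p$ to $o$ with steps at
most $\varepsilon|p|/20$. By Theorem~\ref{thm:chain}, the set $P\cap D(p,|p|/2)$
is forcing. It is contained in $W$, a contradiction. So all points of the path
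have norm less than $L|q|$.

(ii) Suppose that $\lev(p')\leq\lev(p)-5$. The sector of $p$ contains points of
$A$ at both levels $\lev(p)-2$ and $\lev(p)-3$, and at least one of them, say
$z$, is in $X$. We have $L|p'|\leq|z|\leq|p|/L$. By~\eqref{eq:cos},
$$|pz|\leq|p|-|z|/2<|p|-|p'|\leq|pp'|,$$
and also $|zp'|\leq2|z|<|pp'|$. This contradicts (F1). In particular $p'\neq o$.
Since $pp'$ is not the longest side of the triangle $opp'$, the angle at $o$ is
acute.
\end{proof}

\subsection{Empty Cones and Bounding Lines}

For distinct points $v,c\in A\setminus\{t\}$, let $\Gamma(v,c)$ be the closed
convex cone with apex $v$ bounded by the rays $vc$ and $vt$.

\begin{lemma}\label{lem:cone}
Let $v,c\in A$ satisfy $10\leq\lev(v)\leq\lev(c)-2$, $\lev(c)\leq60$, and
$\angle voc\leq10^\circ$. Then every point of $P\cap\Gamma(v,c)$ other than $v$
has level at least $\lev(c)-2$.
\end{lemma}
\begin{proof}
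The vectors $v,c,t$ have pairwise positive inner products. Hence all points of
the triangle $vct$ have norm at least $|v|/\sqrt3$, and thus level at least $9$.
Similarly, all points of the side $ct$ have norm at least $|c|/\sqrt2$. So the
points of $\Gamma(v,c)$ on or beyond $ct$ have norm at least
$|c|/\sqrt2-2|v|\geq|c|/2$, and thus level at least $\lev(c)-1$.

Suppose that $q\in P\cap\Gamma(v,c)$, $q\neq v$, and $\lev(q)\leq\lev(c)-3$. Then
$q$ lies in the triangle $vct$. The triangle is contained in $\Delta$, so it does
not contain $o$. Put $X=P\setminus\{v\}$, and let $pp'$ be the first edge on the
path from $q$ to $o$ in $T(X)$ that leaves the triangle. Then $p\in A$. By
Lemma~\ref{lem:descent}, both $p$ and $p'$ have levels in $[5,\lev(c)-2]$.
Consequently they belong to $W$, and the edge $pp'$ avoids the side $ct$. It
therefore crosses $tv$ or $cv$.

Both $P\cap D(t,|tv|)$ and $P\cap D(c,|cv|)$ are contained in $W$: the first disk
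lies in $\Delta$, and the second lies in the annulus $|v|/2\leq|z|\leq2|c|$
by~\eqref{eq:cos}. In either case, Lemma~\ref{lem:edge} shows that $W$ is
forcing, a contradiction.
\end{proof}

In the next lemma, the line $vt$ is directed from $v$ to $t$.

\begin{lemma}\label{lem:line}
Let $j\in\{10,30\}$. There is a point $v\in A$ with $j\leq\lev(v)\leq j+10$ such
that no point of $A$ with level in $[j+12,59]$ lies strictly to the right of the
line $vt$. The same holds with ``left'' in place of ``right''.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement. The points of $A$ lie in
an open halfplane bounded by a line through $o$. Among the sectors occupied in
the layers, take the first one in counterclockwise order within this halfplane,
and rotate so that it consists of arguments between $0^\circ$ and $1^\circ$. All
points of $A$ in the layers now have arguments in $[0^\circ,181^\circ)$, and
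$\arg t\in[0^\circ,91^\circ)$.

\smallskip\noindent\emph{Choice of $v$.} Let
$$V=\{p\in A: j\leq\lev(p)\leq60,\ \arg p\leq10^\circ\},\qquad \xi=\rho_{j+9}.$$
There are points $a_1,a_2\in V$ of levels $j$ and $j+11$, respectively, with
arguments at most $1^\circ$. Since $x(a_1)<\xi<x(a_2)$, the lower convex hull of
$V$ has an edge $vc$ with $x(v)\leq\xi<x(c)$. Its endpoints satisfy
$$j\leq\lev(v)\leq j+10\leq\lev(c).$$
Let $g$ be the line through $v$ and $c$, with equation $y=\kappa x+\beta$. Then
$$\kappa\xi+\beta\geq0\qquad\text{and}\qquad
\kappa\,x(a_i)+\beta\leq x(a_i)\tan1^\circ\quad(i=1,2).$$
As $x(a_1)\leq\xi/L$ and $x(a_2)\geq L\xi/2$, these inequalities give
$|\kappa|\leq0.02$ and $\beta\leq0.04\rho_j$. A point $p$ with $|p|\geq\rho_j$
and $10^\circ<\arg p<100^\circ$ satisfies $y(p)-\kappa x(p)\geq0.15|p|>\beta$.
Since $g$ supports $V$ from below, we conclude that
\begin{equation}\label{eq:above}
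\text{every $p\in A$ with $j<\lev(p)\leq60$ and $\arg p<100^\circ$ lies on or
above $g$.}
\end{equation}

\smallskip\noindent\emph{A point to the right of $vt$ lies in $\Gamma(v,c)$.}
Suppose that $q\in A$ has level in $[j+12,59]$ and lies strictly to the right of
$vt$. Both $|q|$ and $|t|$ are at least $L|v|$, so subtracting $v$ changes their
arguments by less than $1^\circ$. Since $\angle qot<90^\circ$, we obtain
$\arg(q-v)<\arg(t-v)<92^\circ$, and so $\arg q<93^\circ$. By~\eqref{eq:above},
$q$ lies on or above $g$. Hence
$$-2^\circ\leq\arg(c-v)\leq\arg(q-v)<\arg(t-v)<92^\circ,$$
and $q$ belongs to $\Gamma=\Gamma(v,c)$. All directions of $\Gamma$ make an angle
of at most $92^\circ$ with the vector $v$, so all points of $\Gamma$ have norm at
least $|v|/2$. In particular, $o\notin\Gamma$.

\smallskip\noindent\emph{Leaving the cone.}
Put $X=X_0\setminus\{v\}$, and let $pp'$ be the first edge on the path from $q$
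to $o$ in $T(X)$ with $p\in\Gamma$ and $p'\notin\Gamma$. We have
$\lev(p)\geq\lev(c)-2$. Indeed, if $\lev(v)\leq\lev(c)-2$, this is
Lemma~\ref{lem:cone}; otherwise it follows from $|p|\geq|v|/2$. By
Lemma~\ref{lem:descent}(i), $p$ has level in $[j+8,60]$, and so $p\in A$. By
Lemma~\ref{lem:descent}, $p'$ has level in $[j+4,60]$, so $p'\in A$ as well, and
$\angle pop'<90^\circ$.

Let $z$ be the last point of $pp'$ in $\Gamma$. If $z$ is not on the ray $vt$,
then it is on the ray $vc$, and $p'$ lies strictly below $g$. But then
$-2^\circ\leq\arg z\leq10^\circ$, hence $\arg p'<100^\circ$,
contradicting~\eqref{eq:above}. Thus $z$ is on the ray $vt$, and since
$|z|<\rho_{60}$, the edge $pp'$ crosses the segment $tv$. Every point of $P$ that
is closer to $t$ than $v$ is belongs to $A\setminus\{v\}=W\cap X$. By
Lemma~\ref{lem:edge}, $W$ is forcing, a contradiction.
\end{proof}

\subsection{A Thin Triangle}

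Rotate so that $t$ lies on the positive $y$-axis, and put $w=2\rho_{20}$. Every
line through $t$ and a point of level at most $20$ satisfies $|x|\leq w$ at all
heights between $0$ and $|t|$. Both parts of Lemma~\ref{lem:line}, with $j=10$,
therefore imply that
\begin{equation}\label{eq:strip}
\text{every $p\in A$ with $22\leq\lev(p)\leq59$ satisfies $|x(p)|\leq w$.}
\end{equation}
In particular, the points of $A$ with levels in $[30,59]$ lie within $1^\circ$ of
the positive $y$-axis. If the levels of two such points differ by at least $2$,
then the one with the larger level is higher.

Now apply Lemma~\ref{lem:line} with $j=30$, and let $v_R$ and $v_L$ be the points
given by its first and second statements. Their levels are in $[30,40]$. Choose
$b,q\in A$ with $\lev(b)=50$ and $\lev(q)=52$. For $v\in\{v_L,v_R\}$,
\eqref{eq:strip} yields
$$|tb|+|bv|\leq\bigl(|t|-y(b)+w\bigr)+\bigl(y(b)-y(v)+2w\bigr)
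=|t|-y(v)+3w<|t|-r,$$
and consequently
\begin{equation}\label{eq:nested}
D(b,|bv|)\subseteq\Delta .
\end{equation}

We claim that every $p\in A$ with level in $[42,47]$ lies inside the triangle
$bv_Lv_R$. The vectors from $v_R$ to $p$, $b$, and $t$ all point upward. By the
choice of $v_R$, the point $p$ is on or to the left of the line $v_Rt$. If it
were also on or to the right of the line $v_Rb$, it would lie in $\Gamma(v_R,b)$,
contradicting Lemma~\ref{lem:cone}. So $p$ is strictly to the left of $v_Rb$, and
likewise strictly to the right of $v_Lb$. It is higher than $v_L$ and $v_R$, and
lower than $b$, which proves the claim.

Finally, put $X=X_0\setminus\{b\}$. Follow the path from $q$ to $o$ in $T(X)$ up
to its first vertex of level at most $47$. By Lemma~\ref{lem:descent}, all
vertices of this subpath have levels in $[44,53]$ and belong to $A$. The subpath
starts above $b$, stays higher than $v_L$ and $v_R$, and ends inside the triangle
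$bv_Lv_R$. Hence one of its edges crosses $bv$ for some $v\in\{v_L,v_R\}$.
By~\eqref{eq:nested}, every point $p\in P$ with $0<|bp|<|bv|$ belongs to
$A\setminus\{b\}=W\cap X$. Lemma~\ref{lem:edge} shows that $W$ is forcing. This
contradiction completes the proof of Theorem~\ref{thm:scales}. \qed

\section{Linearly Many Forcing Sets: Proof of Theorem~\ref{thm:many}}\label{sec:many}

We first show that a small subset of $P$ cannot meet all annuli that contain
points at many scales.

\begin{lemma}\label{lem:annulus}
For every integer $h\geq1$ there is a constant $\gamma>0$ with the following
property. If $\emptyset\neq S\subseteq P$ and $|S|\leq\gamma n$, then there are
$o,p_0,\ldots,p_h\in P$ with $|op_{i+1}|\geq2|op_i|>0$ for $0\leq i<h$, such that
the annulus $\{z:|op_0|\leq|oz|\leq|op_h|\}$ is disjoint from $S$.
\end{lemma}
\begin{proof}
Suppose that there are no such points. We show that $n=O(h\,64^h|S|)$, which
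proves the lemma. Call a disk \emph{free} if the concentric disk of three times
the radius is disjoint from $S$.

\smallskip\noindent\emph{A free disk contains fewer than $2\cdot64^h$ points of
$P$.} Otherwise, let $Y_0$ be the set of these points. Given $Y_i$, divide its
smallest enclosing axis-parallel square into $64$ congruent squares, and let
$Y_{i+1}$ consist of the points of $Y_i$ in a most populated one. Then
$\diam(Y_{i+1})\leq\diam(Y_i)/4$ and $|Y_h|\geq2$. Fix $o\in Y_h$, and let
$p_{h-i}$ be the point of $Y_i$ farthest from $o$. Its distance from $o$ is
between $\diam(Y_i)/2$ and $\diam(Y_i)$. These points have the required
properties, contrary to our assumption.

\smallskip
It remains to cover $P\setminus S$ by $O(h|S|)$ free disks. For
$p\in P\setminus S$, let $s$ be its nearest point in $S$, and let $d=|ps|$. Say
that $p$ is of \emph{type 1} if some $s'\in S$ satisfies $d/4<|ss'|\leq2d$, and
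of \emph{type 2} otherwise.

\smallskip\noindent\emph{Points of type 1.} Order $S$ as $s_1,s_2,\ldots$ so
that, for $i\geq2$, the point $s_i$ is a point of $S$ farthest from
$\{s_1,\ldots,s_{i-1}\}$. Let $\delta_i$ be this distance. For $p$ of type~1, the
disks $D(s,d/8)$ and $D(s',d/8)$ are disjoint. Take the earliest point of $S$ in
each of them, and assign $p$ to the later of the two, say $s_i$. The center of
the disk containing $s_i$ is at distance more than $d/8$ from
$s_1,\ldots,s_{i-1}$, while the other disk contains one of these points. Thus
$d/8<\delta_i<3d$, and $|ps_i|<4d$.

All points assigned to $s_i$ therefore lie in $D(s_i,32\delta_i)$, at distance
more than $\delta_i/3$ from $S$. By an area argument, they are covered by $O(1)$
disks of radius $\delta_i/10$ centered at assigned points. These disks are free.
So $O(|S|)$ free disks cover all points of type~1.

\smallskip\noindent\emph{Points of type 2.} A nonempty set $Q\subseteq S$ is a
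\emph{cluster} if $\diam(Q)<\dist(Q,S\setminus Q)$, where the distance to the
empty set is infinite. Any two clusters $Q,Q'$ are disjoint or nested: points
$z\in Q\cap Q'$, $a\in Q\setminus Q'$, and $a'\in Q'\setminus Q$ would satisfy
$|za|<|za'|<|za|$. Hence there are fewer than $2|S|$ clusters. Fix a point $o_Q$
in each cluster $Q$.

For $p$ of type~2, the set $Q=S\cap D(s,d/4)$ has diameter at most $d/2$, and its
distance from $S\setminus Q$ exceeds $7d/4$. It is a cluster, and we assign $p$
to it. Since $d\leq|o_Qp|\leq5d/4$, the point $p$ lies in the annulus
$$\{z:\diam(Q)<|o_Qz|<\dist(Q,S\setminus Q)\},$$
which is disjoint from $S$. The points assigned to $Q$ meet at most $2h$ of the
rings $2^i\leq|o_Qz|<2^{i+1}$, $i\in\mathbb Z$. Otherwise, taking $o=o_Q$ and one
assigned point from every second ring met would contradict our assumption. The
assigned points in ring $i$ are at distance at least $0.8\cdot2^i$ from $S$. They
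are covered by $O(1)$ disks of radius $2^i/4$ centered at such points, and these
disks are free. So $O(h|S|)$ free disks cover all points of type~2.
\end{proof}

\paragraph{Bounding the number of points in an annulus.}
Let $m$ be given by Theorem~\ref{thm:scales}, and let $\gamma$ be given by
Lemma~\ref{lem:annulus} for $h=m+1$. Put $n_0=\lceil2/\gamma\rceil$, and let
$n\geq n_0$. For $p\in P$, let $r_p$ be the smallest radius such that $D(p,r_p)$
contains $n_0$ points of $P$. Scan these disks in order of increasing radius, and
select a disk whenever it is disjoint from those already selected. The set $Z$ of
selected centers satisfies
\begin{equation}\label{eq:net}
1\leq|Z|\leq n/n_0\leq\gamma n/2,\qquad\text{and}\qquad
\dist(p,Z)\leq2r_p\quad\text{for all }p\in P.
\end{equation}

We claim that there is a constant $K$ such that every $M\subseteq P$ with
$|M|\leq\gamma n/2$ is disjoint from some forcing set of size at most $K$. Apply
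Lemma~\ref{lem:annulus} to $S=M\cup Z$ to obtain $o,p_0,\ldots,p_{m+1}$. For
$i=1,\ldots,m$ in turn, replace $p_i$ by the point of $P$ closest to $o$ among
those at distance at least $2|op_{i-1}|$ from $o$. No distance increases, so the
conclusion of the lemma remains valid. By Theorem~\ref{thm:scales}, the set
$$W=\{p\in P:|op_1|\leq|op|\leq|op_m|\}$$
is forcing, and it is disjoint from $M$.

Every point of $W$ other than $p_m$ lies in one of the rings
$|op_i|\leq|oz|<2|op_i|$, $1\leq i<m$. The $i$th ring is at distance at least
$|op_i|/2$ from $Z$, and it can be covered by $O(1)$ sets of diameter at most
$|op_i|/5$. If one of these sets contained $n_0$ points of $P$ from the ring,
each of them would have $r_p\leq|op_i|/5$, contradicting~\eqref{eq:net}. Hence
$|W|\leq K$ for a constant $K=O(mn_0)$, as claimed.

\paragraph{Selecting disjoint forcing sets.}
Take a maximal family of pairwise disjoint forcing sets of size at most $K$. By
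the claim, their union has more than $\gamma n/2$ points. The family thus has at
least $\alpha n$ members, where $\alpha=\gamma/(2K)$. This completes the proof of
Theorem~\ref{thm:many}. \qed

\end{document}
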